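\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Crowning a king by committee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of an $n$-vertex tournament is an \emph{$\alpha$-king} if it reaches at least $\alpha n$ vertices by directed paths of length at most two. Lachish, Reidl and Trehan proved that a deterministic strategy can identify a $(\frac12+\frac2{17})$-king by querying $O(n^{4/3}\operatorname{polylog} n)$ arcs.

We give a short proof of their theorem, with $O(n^{4/3})$ queries. It rests on an elementary fact: every tournament has a list of seven vertices, any four of which together dominate five eighths of the tournament. With longer lists, the same strategy also gives the recent theorem of Ismaili Alaoui, Lachish and Mande on $(1-\eps)$-kings, without the regularity lemma and with a constant polynomial in $1/\eps$.
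\end{abstract}

\section{Introduction and Related Work}

In a \emph{tournament}, every two vertices are joined by exactly one arc. A vertex \emph{controls} the vertices that it reaches by a directed path of length at most two, and it is a \emph{king} if it controls all of them. Landau~\cite{Landau} showed that a king always exists. We are interested in how many arcs one must inspect to find a king, or at least an \emph{$\alpha$-king}, which is a vertex that controls at least $\alpha n$ of the $n$ vertices.

As in~\cite{LRT}, we view this as a game. A deterministic \emph{seeker} asks for the directions of arcs and an \emph{obscurer} supplies the answers. The seeker is done once the revealed arcs prove that some vertex is an $\alpha$-king.

For $\alpha=1$, Shen, Sheng and Wu~\cite{SSW} proved that $O(n^{3/2})$ queries suffice and that $\Omega(n^{4/3})$ are necessary. The lower bound holds for every fixed $\alpha>0$~\cite{AFHN,BJRS}. Biswas, Jayapaul, Raman and Satti~\cite{BJRS} matched it for $\alpha=\frac12$. They split the vertices into blocks of size about $n^{1/3}$, each with a representative that beats the rest of its block, and then query all arcs between representatives.

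Lachish, Reidl and Trehan~\cite{LRT} were the first to go beyond one half, reaching $\alpha=\frac12+\frac2{17}$ with $O(n^{4/3}\operatorname{polylog} n)$ queries. They query a sparse random graph and show that its orientation has either an `ultra set' or a `weak tiling'. In the second case they locate their vertex through a sequence of estimates on an auxiliary matrix.

Recently, Ismaili Alaoui, Lachish and Mande~\cite{ILM} reached $\alpha=1-\eps$, for every fixed $\eps>0$, with $O_\eps(n^{4/3})$ queries. Their proof combines a sparse regularity lemma for oriented graphs, an inheritance theorem for sparse lower-regularity, and a theorem of Afek, Gafni and Linial on pairs of tournaments.

\medskip
\noindent\textbf{Our Result}

\noindent
We prove the theorem of Lachish, Reidl and Trehan, without its polylogarithmic factor, using only averaging and one application of Hoeffding's inequality (Theorem~\ref{thm:main}). The seeker follows the same two rounds of queries whatever the obscurer answers, and all the combinatorics takes place inside small tournaments that are completely revealed.

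As a supplement, we show that replacing one lemma gives a $(1-\eps)$-king with $\operatorname{poly}(1/\eps)\cdot n^{4/3}$ queries (Theorem~\ref{thm:eps}). This reproves the result of~\cite{ILM}. It is not needed for Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Technical Overview}

\noindent
We make two changes to the strategy of Biswas et al. Their blocks are replaced by $O(n^{2/3})$ overlapping random \emph{groups} of size about $n^{1/3}$, and each group is represented by a \emph{committee} of seven instead of a single vertex.
\begin{enumerate}
\item[(i)] The seeker queries all arcs inside each group and chooses its committee so that any four members dominate $\frac58$ of the group.
\item[(ii)] The seeker queries all arcs between committee members and picks a vertex $v$ that dominates at least half of them.
\end{enumerate}
Since seven is odd, $v$ dominates a majority of the committee in at least an eighth of the groups. It therefore controls $\frac58$ of each of these groups. But any eighth of the groups is an accurate sample of the whole vertex set, so $v$ controls nearly $\frac58$ of the tournament, and $\frac58>\frac12+\frac2{17}$.

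Several ingredients come from earlier work. Querying a fixed random template and then all arcs inside a small set is the plan of~\cite{LRT}. Our Lemma~\ref{lem:quarter} is their Lemma~3, extended to arbitrary pairs of sets and proved here by the same counting idea. Our template is a standard averaging sampler, see~\cite{Zuckerman}. The voting weights $3,1,1,1,1$ in our committee are those of the `wheel' quorum system, see~\cite{PW}. What we add is the notion of a committee, the proofs that committees exist, and their combination with a sampler.

Section~\ref{sec:prelim} contains notation and two facts about tournaments. Section~\ref{sec:template} constructs the groups, and Section~\ref{sec:strategy} constructs the committees and proves the main theorem. Section~\ref{sec:eps} treats $(1-\eps)$-kings and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

The hidden tournament $\vec T$ has vertex set $[n]=\{1,\dots,n\}$, and $\vec T[S]$ is the tournament induced on $S$. We write $x\to y$ if the arc between $x$ and $y$ points to $y$. We say that $x$ \emph{dominates} $y$ if $x=y$ or $x\to y$. Thus of any two vertices, equal or not, one dominates the other. If $x$ dominates $y$ and $y$ dominates $z$, then $x$ controls $z$.

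A \emph{list} of vertices may contain repetitions, and its entries are always counted with multiplicity. A set is regarded as a list without repetitions. Several vertices \emph{together dominate} $y$ if at least one of them dominates $y$.

\begin{lemma}\label{lem:half}
Let $P$ and $Q$ be non-empty lists of vertices of a tournament. Then some entry of $P$ dominates at least half of $Q$, or some entry of $Q$ dominates at least half of $P$. In particular, some entry of $P$ dominates at least half of $P$.
\end{lemma}
\begin{proof}
Consider the $|P||Q|$ pairs formed by an entry of $P$ and an entry of $Q$. In each pair, one entry dominates the other. By symmetry we may assume that the entry of $P$ does so in at least half of the pairs. Now average over $P$.
\end{proof}

\begin{lemma}\label{lem:quarter}
For any two vertex sets $P,Q$ of a tournament, some vertex dominates at least a quarter of $P$ and at least a quarter of $Q$.
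\end{lemma}
\begin{proof}
By Lemma~\ref{lem:half} we may assume that neither set is empty. Let $P'$ consist of the vertices of $P$ that dominate at least a quarter of $P$. Then $|P'|\ge|P|/2$, as otherwise Lemma~\ref{lem:half} would give a vertex of $P\setminus P'$ that dominates at least $|P\setminus P'|/2>|P|/4$ vertices of $P$. Define $Q'\subseteq Q$ in the same way, so that $|Q'|\ge|Q|/2$.

By Lemma~\ref{lem:half}, a vertex of $P'$ dominates at least half of $Q'$, or a vertex of $Q'$ dominates at least half of $P'$. In either case this vertex is as required.
\end{proof}

\section{Constructing the template}\label{sec:template}

\begin{definition}[Template]
Let $\gamma,\eta\in(0,1)$. A \emph{$(\gamma,\eta)$-template} is a sequence $G_1,\dots,G_m$ of $k$-element subsets of $[n]$, called \emph{groups}, such that for every $Y\subseteq[n]$, fewer than $\gamma m$ indices $j$ satisfy
\begin{equation}\label{eq:excess}
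\frac{|G_j\cap Y|}{k}>\frac{|Y|}{n}+\eta .
\end{equation}
\end{definition}

\noindent
We use Hoeffding's inequality for sampling without replacement~\cite[Theorems~1 and~4]{Hoeffding}: if $Y$ is fixed and $G_j$ is a uniformly random $k$-element subset of $[n]$, then \eqref{eq:excess} has probability at most $e^{-2\eta^2k}$.

\begin{lemma}\label{lem:template}
Let $k=\lceil n^{1/3}\rceil$ and $m=\lceil n^{2/3}/(\gamma\eta^2)\rceil$. If $m\le n$, then there is a $(\gamma,\eta)$-template with $m$ groups of size $k$.
\end{lemma}
\begin{proof}
Choose the groups independently and uniformly at random. Fix $Y\subseteq[n]$ and $J\subseteq[m]$ with $|J|\ge\gamma m$. The probability that \eqref{eq:excess} holds for all $j\in J$ is at most $e^{-2\eta^2k\gamma m}\le e^{-2n}$. There are at most $2^{n+m}\le4^n<e^{2n}$ pairs $(Y,J)$, so with positive probability none of these events occurs.
\end{proof}

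\noindent
The template does not depend on $\vec T$. The seeker can find one by exhaustive search before the game begins, using neither queries nor randomness.

\section{The seeker strategy}\label{sec:strategy}

\begin{definition}[Committee]
An \emph{$\alpha$-committee} of a $k$-vertex tournament is a list of its vertices, of odd length $r$, such that any $(r+1)/2$ entries together dominate at least $\alpha k$ vertices.
\end{definition}

\begin{lemma}\label{lem:seven}
Every tournament has a $\frac58$-committee of length seven.
\end{lemma}
\begin{proof}
Let the tournament have $k$ vertices. By Lemma~\ref{lem:half} there is a vertex $a$ such that the set $P$ of vertices not dominated by $a$ has size at most $k/2$. For $i=1,\dots,4$, use Lemma~\ref{lem:quarter} to choose a vertex $b_i$ that dominates at least a quarter of $P$ and at least a quarter of the vertices that none of $b_1,\dots,b_{i-1}$ dominates. The committee is
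\[
a,\ a,\ a,\ b_1,\ b_2,\ b_3,\ b_4 .
\]
Take any four entries. If they include one of the first three, then they also include some $b_i$, and at most $\frac34|P|\le\frac38k$ vertices are left undominated. Otherwise they are $b_1,\dots,b_4$, and at most $(\frac34)^4k<\frac38k$ vertices are left undominated.
\end{proof}

\noindent
The next lemma turns committees into a strategy. For the main theorem we only need the case $r=7$.

\begin{lemma}\label{lem:strategy}
Let $\alpha,\eta\in(0,1)$ and suppose that every tournament has an $\alpha$-committee of length~$r$. Then the seeker can find an $(\alpha-\eta)$-king with $O(r^4\eta^{-4}n^{4/3})$ queries.
\end{lemma}
\begin{proof}
Put $\gamma=1/(r+1)$ and let $k,m$ be as in Lemma~\ref{lem:template}. If $m>n$, the seeker queries the whole tournament, which takes fewer than $m^2$ queries, and outputs a king. Otherwise the seeker fixes a $(\gamma,\eta)$-template $G_1,\dots,G_m$ and proceeds as follows.
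\begin{enumerate}
\item[(i)] For each $j$, query all arcs of $\vec T[G_j]$ and choose an $\alpha$-committee $C_j$ of $\vec T[G_j]$ of length $r$.
\item[(ii)] Let $C$ be the concatenation of $C_1,\dots,C_m$. Query all arcs between entries of $C$, and output an entry $v$ that dominates at least half of $C$. It exists by Lemma~\ref{lem:half}.
\end{enumerate}
In both cases the number of queries is at most $mk^2+(rm)^2=O(r^4\eta^{-4}n^{4/3})$.

Let $J$ be the set of indices $j$ such that $v$ dominates at least $(r+1)/2$ entries of $C_j$. Counting the entries of $C$ dominated by $v$ gives
\[
\frac{rm}{2}\le\frac{r-1}{2}\,m+\frac{r+1}{2}\,|J| ,
\]
that is, $|J|\ge\gamma m$.

Let $Y$ be the set of vertices that $v$ controls through revealed arcs. For $j\in J$, the entries of $C_j$ dominated by $v$ together dominate at least $\alpha k$ vertices of $G_j$, and all arcs involved have been queried. Hence $|G_j\cap Y|\ge\alpha k$ for every $j\in J$. Since $|J|\ge\gamma m$, some $j\in J$ fails \eqref{eq:excess}, and for this $j$ we get
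\[
\frac{|Y|}{n}\ge\frac{|G_j\cap Y|}{k}-\eta\ge\alpha-\eta .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic seeker strategy that finds a $(\frac12+\frac2{17})$-king in every $n$-vertex tournament with $O(n^{4/3})$ queries.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:seven} we can apply Lemma~\ref{lem:strategy} with $r=7$, $\alpha=\frac58$ and $\eta=\frac1{136}$. We have $\frac58-\frac1{136}=\frac{21}{34}=\frac12+\frac2{17}$.
\end{proof}

\noindent
The proof also retains the structural form of the result in~\cite{LRT}. The queries in (i) are non-adaptive, and their answers single out $O(n^{2/3})$ vertices such that querying the arcs among them completes the search.

\section{Larger committees}\label{sec:eps}

The proof of the main theorem is complete. To go further, we only need better committees. We obtain them by solving a zero-sum game on the tournament and sampling from an optimal strategy. Both steps are familiar: see~\cite{FR} for games on tournaments, \cite{LY} for the sampling, and~\cite{CRW} for a related use in elections.

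We use von Neumann's minimax theorem~\cite{vN} in the following form. Suppose that, in a finite real matrix, every probability distribution on the rows leaves some column with expected entry at most $c$. Then there is a distribution on the columns under which every row has expected entry at most $c$.

\begin{lemma}\label{lem:large}
Let $\eps\in(0,1)$ and let $r>36\eps^{-8}$ be odd. Every tournament has a $(1-\eps)$-committee of length $r$.
\end{lemma}
\begin{proof}
Let the tournament have $k$ vertices, put $h=\lceil\eps k\rceil$, and let $\mathcal X$ be the family of all sets of $h$ vertices. For $X\in\mathcal X$ and a vertex $u$, let $g(X,u)$ be the fraction of pairs $(x,y)\in X^2$ with $x\to u$ and $y\to u$. We first show that there is a distribution $\mu$ on the vertices with
\begin{equation}\label{eq:mu}
\E_{u\sim\mu}\,g(X,u)\le\frac12-\frac{\eps^3}{12}\qquad\text{for all }X\in\mathcal X.
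\end{equation}

Take any distribution on $\mathcal X$ and draw $X,X'$ from it independently. Then draw $x,y\in X$ and $u\in X'$ uniformly and independently. The three events
\[
A=\{x\to u\text{ and }y\to u\},\qquad B=\{u\to x\},\qquad D=\{x\text{ dominates }u\text{ and }u\text{ dominates }y\}
\]
are pairwise disjoint. Since $x$ and $u$ are independent and identically distributed, $\Pr[B]=\Pr[x\to u]\ge\Pr[A]$. Hence $2\Pr[A]\le1-\Pr[D]$.

Put $\rho=|X\cap X'|/h$. Given $X$ and $X'$, all of $x,u,y$ lie in $X\cap X'$ with probability $\rho^3$, and conditioned on this they are independent and uniform in $X\cap X'$. Any three vertices, distinct or not, can be ordered so that each dominates the next. Therefore $\Pr[D]\ge\E[\rho^3]/6\ge(\E\rho)^3/6$. By the Cauchy--Schwarz inequality,
\[
\E\rho=\frac1h\sum_z\Pr[z\in X]^2\ge\frac hk\ge\eps .
\]
Thus $\E\,g(X,u)=\Pr[A]\le\frac12-\frac{\eps^3}{12}$. As $u$ is independent of $X$, some fixed vertex $u$ achieves this bound, and the minimax theorem gives \eqref{eq:mu}.

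Now draw $c_1,\dots,c_r$ independently from $\mu$. For vertices $x,y$, let $p(x,y)$ be the $\mu$-measure of their common out-neighbourhood, and let $\hat p(x,y)$ be the fraction of the entries $c_i$ that lie in it. Each $\hat p(x,y)$ has mean $p(x,y)$ and variance at most $1/(4r)$. We can therefore fix the list so that
\[
\sum_{x,y}\bigl(\hat p(x,y)-p(x,y)\bigr)^2\le\frac{k^2}{4r}.
\]
For $X\in\mathcal X$, the average of $p$ over $X^2$ is the left-hand side of \eqref{eq:mu}. So, by the Cauchy--Schwarz inequality and the choice of $r$,
\[
\frac1{h^2}\sum_{x,y\in X}\hat p(x,y)\le\frac12-\frac{\eps^3}{12}+\frac{k}{2h\sqrt r}<\frac12 .
\]

Suppose that some $(r+1)/2$ entries left more than $\eps k$ vertices undominated, and let $X$ consist of $h$ of those vertices. Every vertex of $X$ has an arc to each of these entries. Then $\hat p(x,y)>\frac12$ for all $x,y\in X$, a contradiction.
\end{proof}

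\begin{theorem}\label{thm:eps}
For every $\eps\in(0,1)$ there is a deterministic seeker strategy that finds a $(1-\eps)$-king with $O(\eps^{-36}n^{4/3})$ queries.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:large}, every tournament has a $(1-\eps/2)$-committee of length $r$, for some $r=O(\eps^{-8})$ that depends only on $\eps$. Apply Lemma~\ref{lem:strategy} with $\eta=\eps/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Overlapping groups reduce the search for an $\alpha$-king to a question that involves no queries: how much of a tournament can every majority of a short list of vertices dominate? Seven entries suffice for the theorem of~\cite{LRT}, and $O(\eps^{-8})$ entries suffice for that of~\cite{ILM}.

We have not optimised the exponents in Section~\ref{sec:eps}, and it would be interesting to know the least length of a $(1-\eps)$-committee. Our argument does not narrow the gap between $\Omega(n^{4/3})$ and $O(n^{3/2})$ for finding an exact king.

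\end{document}
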